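\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Efficient Many-Body Tomography with Speckle Phase-Space Microscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-body correlations recorded by a phase-space microscope (PSM) were recently shown to fix every $n$-body observable of a quantum gas, given unlimited data. We turn this into a guarantee for a finite number of snapshots. With the Gaussian auxiliary wavefunction used so far, even a two-body observable can require a number of snapshots exponential in the energy, however the resolution is adapted. A speckle auxiliary wavefunction removes this obstacle, needs no deconvolution, and uses a single auxiliary dimension. For $N$ fermions and fixed $n$, it estimates every $n$-body observable whose kernel has unit Hilbert--Schmidt norm with variance $O(N^n)$. This is the optimal power, and the bound is independent of the volume and the momentum cutoff. For $n=N$ we find the exact worst-case second moment, $(N+1)\sum_{j=1}^{N+1}1/j$. The fidelity with any correlated many-fermion wavefunction, chosen after the experiment, therefore costs $O(N\ln N)$ snapshots at fixed precision. The bounds also hold for fermionic classical shadows based on random orbital rotations, where such guarantees were known for one-body operators, individual matrix elements and Slater determinants.
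\end{abstract}

\maketitle

\subsection{Introduction}

Single-atom imaging gives experiments on ultracold gases access to correlation functions of high order~\cite{Gross2021}. The phase-space microscope (PSM) adds momentum information to such images by transferring it to an auxiliary dimension~\cite{Cooper2026}. When each atom starts in a Gaussian state along that dimension, the snapshots sample the many-body Husimi Q distribution. Yang, Weitenberg and Cooper showed that the $n$-body correlations in this Husimi Q mode determine the $n$-body density matrix~\cite{Yang2026}. Their reconstruction undoes a Gaussian convolution and strongly amplifies noise. They left open the problem of finding high-order information that is robust to this amplification.

Guarantees at a finite number of shots are the subject of classical shadows~\cite{Huang2020}. For $N$ fermions, Low proposed a Haar-random rotation of all orbitals before imaging, and bounded the variance averaged over elements of the $n$-body density matrix~\cite{Low2022}. Worst-case bounds independent of the number of modes have since been proved for this protocol. West, Cerezo and Larocca obtained $O(N)$ for one-body operators and $O(N\ln N)$ for the fidelity with a Slater determinant~\cite{West2026a}. Koizumi \emph{et al.}\ obtained $(n+1)N^n/n!$ for each matrix element and showed that the power $N^n$ is optimal~\cite{Koizumi2026}. These results do not give comparable bounds for a general interaction or a correlated trial state, whose expansions contain many matrix elements or determinants. Bounds for general observables are available for matchgate shadows, but they grow with the number of modes~\cite{Wan2023,West2026b}, which is infinite for a continuum gas.

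Separately, random evolution and auxiliary modes are established resources for tomography~\cite{Ohliger2013,Banchi2018,Tran2023}. Babbush \emph{et al.}\ estimated density-matrix elements on a first-quantized quantum computer by measuring each particle register in its own random basis~\cite{Babbush2023}. Identical atoms in a gas have no separately addressable registers.

In this paper, we show that a PSM with a speckle auxiliary wavefunction nevertheless performs an independent random measurement on each atom. We first describe this microscope and state variance bounds that cover all $n$-body observables, for every $n$ up to $N$. We then discuss four applications: witnessing entanglement, overlaps with trial wavefunctions, Bose gases, and orbital-rotation shadows. The first includes an entangled state that the Husimi Q mode needs exponentially many shots to detect, and the speckle PSM a constant number. Proofs are given in the appendices.

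\subsection{General features of speckle snapshots}

We set $\hbar=1$ and consider $N$ identical atoms in $d$ dimensions, in an arbitrary pure or mixed state $\rho$. We write $\rho_m$ for its $m$-body marginal, normalized to unit trace. An $n$-body observable has the form
\begin{equation}
O=\sum_{I\subset\{1,\dots,N\},\,|I|=n}h_I ,
\label{eq:O}
\end{equation}
where the kernel $h$ is supported on the (anti)symmetric $n$-particle space and $h_I$ acts on the particles in $I$. Its Hilbert--Schmidt norm is $\|h\|_2=(\tr h^\dagger h)^{1/2}$. For fermions, the matrix element $c^\dagger_{a_1}\cdots c^\dagger_{a_n}c_{b_n}\cdots c_{b_1}$ has $h=|A\rangle\langle B|$, with $A$ and $B$ normalized Slater determinants. The fidelity with a wavefunction $\Phi$ has $n=N$ and $h=|\Phi\rangle\langle\Phi|$. In both cases $\|h\|_2=1$.

\subsubsection{The speckle microscope}

A PSM prepares every atom in an auxiliary wavefunction $\phi(k)$, shifts the auxiliary momentum $k$ by a function $G(\bm p)$, and images $(\bm r,k)$~\cite{Cooper2026,Yang2026}. It acts on each atom as the isometry
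\begin{equation}
\psi\mapsto\int\frac{\dd^dp}{(2\pi)^{d/2}}\,\ee^{\ii\bm p\cdot\bm r}\,\phi\bigl(k-G(\bm p)\bigr)\,\psi(\bm p).
\label{eq:psm}
\end{equation}
We keep this sequence and change only $\phi$ and $G$.

Divide the cube $[-\Lambda,\Lambda]^d$ in momentum space into $D$ cubic pixels of side $\Delta$, with centres $\bm p_1,\dots,\bm p_D$. Wavefunctions that are constant on each pixel and vanish outside the cube form a space $\mathbb C^D$. We assume for now that the atoms occupy this space. None of our variance bounds depends on $D$, and Appendix~\ref{app:snap} removes the assumption. The protocol has three steps.
\begin{enumerate}
\item Set $G=j$ on pixel $j$, in suitable units of $k$, and $G=0$ outside the cube. Let $M=4N^2D$.
\item For each shot, draw a vector $\zeta\in\mathbb C^M$ with probability density proportional to $|\zeta|^{2N}\ee^{-|\zeta|^2}$. Prepare the speckle pattern $\phi(k)=\zeta_{\lceil k\rceil}/|\zeta|$ on $0<k\le M$, with $\phi=0$ elsewhere.
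\item Record $\bm r_i$ and $\nu_i=\lceil k_i\rceil$ for each atom. Keep the shot if the windows $\{\nu_i-D,\dots,\nu_i-1\}$ lie in $\{1,\dots,M\}$ and are pairwise disjoint.
\end{enumerate}
From a retained shot we form vectors $g_1,\dots,g_N\in\mathbb C^D$ with components
\begin{equation}
(g_i)_j=\ee^{-\ii\bm p_j\cdot\bm r_i}\,\zeta^*_{\nu_i-j}.
\label{eq:g}
\end{equation}
All atoms see the same apparatus, but in a retained shot they have sampled different parts of the speckle. We show in Appendix~\ref{app:snap} that a shot is retained with probability at least $1/2$, independently of $\rho$. The retained data have exactly the distribution
\begin{equation}
\langle g_1\cdots g_N|\rho|g_1\cdots g_N\rangle\prod_{i=1}^N\dd\mu(g_i),
\label{eq:law}
\end{equation}
where $\mu$ is the standard complex Gaussian measure, with density proportional to $\ee^{-|g|^2}$.

Our single-shot estimate of $\langle O\rangle$ is
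\begin{equation}
F=\sum_{|I|=n}\tr\Bigl[h\bigotimes_{i\in I}\bigl(|g_i\rangle\langle g_i|-1\bigr)\Bigr].
\label{eq:F}
\end{equation}
This is a symmetrized Gaussian version of the product estimators of Refs.~\cite{Huang2020,Babbush2023}. It does not depend on the labelling of the atoms, and it is unbiased: $\E F=\tr(\rho O)$. A background subtraction has replaced the deconvolution.

\subsubsection{The number of snapshots}

Let $H_j=1+\frac12+\dots+\frac1j$ and define
\begin{equation}
K_{N,n}=\binom Nn\sum_{t=0}^n\frac{N+1}{N+1-t}.
\label{eq:K}
\end{equation}
Comparing term by term gives
\begin{equation}
(n+1)\binom Nn\le K_{N,n}\le(n+1)H_{n+1}\binom Nn .
\label{eq:Kbounds}
\end{equation}
Our main result, proved in Appendix~\ref{app:var}, is that for every state of $N$ fermions and every $1\le n\le N$,
\begin{equation}
\Var F\le\E|F|^2\le\lambda\,K_{N,n}\,\|h\|_2^2 ,
\label{eq:main}
\end{equation}
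with the following values of $\lambda$:
\begin{enumerate}
\item[(i)] $\lambda=1$ for every kernel $h$, if $n=N$ or $n=1$;
\item[(ii)] $\lambda=1$ for every $n$, if $h$ is a matrix element;
\item[(iii)] $\lambda=\ee\sqrt n\,\min\bigl\{2^n,\binom Nn^{1/2}\bigr\}$ for every $n$ and every $h$.
\end{enumerate}

The usual median-of-means argument~\cite{Huang2020} converts this into a shot count. Take $J$ Hermitian observables with variances at most $v$, treating real and imaginary parts separately if necessary. Split the retained shots into $\lceil8\ln(J/\delta)\rceil$ groups of size $\lceil4v/\epsilon^2\rceil$, and take the median of the group means. By the Chebyshev and Hoeffding inequalities, all $J$ errors are at most $\epsilon$ with probability at least $1-\delta$. For $\|h\|_2\le1$ the cost is
\begin{equation}
T=O\!\left(\frac{\lambda K_{N,n}}{\epsilon^2}\ln\frac J\delta\right).
\label{eq:T}
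\end{equation}

At fixed $n$, this is $O(N^n\epsilon^{-2}\ln(J/\delta))$ for arbitrary kernels. The power of $N$ cannot be lowered by any apparatus that measures one copy at a time, even adaptively. Indeed, for $D\ge2N$ and $\epsilon<\epsilon_n$, estimating all matrix elements requires at least $c_nN^n/\epsilon^2$ copies, where $c_n,\epsilon_n>0$ depend only on $n$~\cite{Koizumi2026}.

\subsection{Entanglement}

One might hope to control the noise of the Husimi Q mode by varying its resolution $\sigma$ between shots. For one atom this works when combined with phase-space rotations, since it includes homodyne tomography~\cite{Gandhari2024}. It fails for two atoms, because both are measured with the same setting.

Consider two spinless fermions in one dimension, in the units of a reference harmonic oscillator. Let $z_1,z_2,z_3$ be the corners of an equilateral triangle in phase space, at distance $R$ from its centre $z_0=0$. Let $X$ be the normalized Slater determinant of the coherent states at $z_0,z_1$, and $Y$ that of the coherent states at $z_2,z_3$. Fix their relative phase so that $\operatorname{Re}\langle X|Y\rangle=0$. We compare
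\begin{equation}
|\Psi\rangle=\frac{|X\rangle+|Y\rangle}{\sqrt2},\qquad
\rho_{\rm mix}=\frac{|X\rangle\langle X|+|Y\rangle\langle Y|}{2}.
\label{eq:cat}
\end{equation}
At large $R$, both have oscillator energy of order $R^2$. The second is a mixture of determinants, and so is unentangled in the fermionic sense~\cite{Schliemann2001}.

As $R\to\infty$ the four orbitals become orthonormal, and the natural occupations of $\Psi$ tend to $1/2$. The fidelity with a determinant cannot exceed the largest natural occupation. For large $R$, the two-body observable $|\Psi\rangle\langle\Psi|$ therefore equals $1$ in $\Psi$ and at most $0.6$ in any unentangled state.

Now allow the Husimi Q mode any $\sigma$, preceded by any one-body evolution quadratic in $x$ and $p$. Both may depend on earlier outcomes. Appendix~\ref{app:husimi} shows that distinguishing the two states with success probability $2/3$ requires
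\begin{equation}
T\ge\tfrac23\sinh(R^2/4)
\label{eq:nogo}
\end{equation}
shots, whatever the data analysis. The speckle PSM measures the same witness with variance at most $K_{2,2}=11/2$, for every $R$.

The witness extends to any entangled pure state $\Phi$ of $N$ fermions. Let $s_\Phi<1$ be the supremum of its fidelity with Slater determinants. Finding $\langle\Phi|\rho|\Phi\rangle>s_\Phi$ certifies entanglement, and for $\rho=|\Phi\rangle\langle\Phi|$ this takes $O(N\ln N/(1-s_\Phi)^2)$ shots.

\subsection{Overlaps with trial wavefunctions}

Reference~\cite{Yang2026} obtains overlaps by integrating the measured Husimi function against the Glauber--Sudarshan distribution of a trial state, which is generally singular. With the speckle PSM, case (i) gives
\begin{equation}
\E|F|^2\le(N+1)H_{N+1}\,\tr O^\dagger O
\label{eq:full}
\end{equation}
for every operator $O$ on the $N$-fermion space. Equality holds when $\rho=O$ is the projector onto a Slater determinant, so the constant is exact for this estimator.

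Thus $O(N\ln N\,\epsilon^{-2}\ln(J/\delta))$ snapshots give the fidelities with $J$ arbitrary trial states. These may be fermionic Laughlin states, number-projected BCS states, or superpositions of exponentially many determinants. The apparatus does not depend on the list.

The small cost is a consequence of antisymmetry. For $N$ distinguishable particles in a product state, the fidelity estimator for that state is a product of $N$ independent factors, and its second moment is $3^N$.

\subsection{Bose gases}

Equations~\eqref{eq:law} and \eqref{eq:F} also apply to bosons. Here the natural quantities are the averages per group of $n$ atoms, $\bar O=O/\binom Nn$ and $\bar F=F/\binom Nn$. For Hermitian $h$, Appendix~\ref{app:var} gives
\begin{equation}
\Var\bar F\le\Var_\rho\bar O+\Bigl[\Bigl(1+\frac{2n}N\Bigr)^n-1\Bigr]\|h\|_2^2 .
\label{eq:bose}
\end{equation}
The first term is the variance of an ideal projective measurement of $\bar O$. The second is the price of measuring all observables at once. It is approximately $2n^2\|h\|_2^2/N$ when $N\gg n^2$.

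\subsection{Orbital-rotation shadows}

For fermions, the state enters Eq.~\eqref{eq:law} only through the Slater determinant spanned by $g_1,\dots,g_N$. This determinant has the same distribution as the outcome of Low's protocol~\cite{Low2022}. It follows that Eq.~\eqref{eq:main} holds for the standard estimator of that protocol as well (Appendix~\ref{app:low}).

This allows a direct comparison with earlier bounds. Reference~\cite{West2026a} proved the variance bound $(N+1)H_{N+1}$ for projectors onto Slater determinants, with $N\le D/2$. Equation~\eqref{eq:full} extends it, with the same constant, to all operators of unit Hilbert--Schmidt norm. Case (iii) extends the $N^n$ scaling of Ref.~\cite{Koizumi2026} from matrix elements to all kernels. For $n=1$ we recover the constant $2N+1$ of Ref.~\cite{West2026a}.

Case (ii) also sharpens the bound for matrix elements. The number $n!K_{N,n}$ is the $n$th elementary symmetric polynomial in $N+1,N,\dots,N+1-n$. Maclaurin's inequality then gives
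\begin{equation}
K_{N,n}\le\frac{n+1}{n!}\Bigl(N+1-\frac n2\Bigr)^n .
\end{equation}
For $n\ge2$ this is at most the bound $(n+1)N^n/n!$ of Ref.~\cite{Koizumi2026}, and it is exponentially smaller when $n$ is proportional to $N$.

\subsection{Conclusion and Outlook}

We have shown that the completeness of phase-space imaging can be made efficient by a change of the auxiliary wavefunction and the momentum coupling. The Husimi Q mode can need exponentially many shots for a two-body observable. For fermions, the speckle PSM reaches the optimal power of $N$ at every fixed order, and it measures fidelities with arbitrary wavefunctions in $O(N\ln N)$ shots.

These results count snapshots for an ideal apparatus with a known atom number and no loss. The auxiliary wavefunction has $4N^2D$ calibrated speckle grains, so few-atom systems are the natural first setting. We have not bounded the classical cost of evaluating $F$, which can be exponential in $N$ for a general trial state. It remains open whether $\lambda=1$ holds for all kernels when $1<n<N$, and whether a different estimator can improve on $N\ln N$.

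\appendix

\section{Proof of the snapshot distribution}
\label{app:snap}

The normalized wavefunction of pixel $j$ is $\ee^{\ii\bm p_j\cdot\bm r}\mathcal E(\bm r)$ in position space, with the same normalized envelope $\mathcal E$ for all $j$. For $\psi\in\mathbb C^D$, and a window contained in $\{1,\dots,M\}$, the amplitude in Eq.~\eqref{eq:psm} is therefore
\begin{equation}
\frac{\mathcal E(\bm r)}{|\zeta|}\sum_{j=1}^D\ee^{\ii\bm p_j\cdot\bm r}\zeta_{\nu-j}\psi_j=\frac{\mathcal E(\bm r)}{|\zeta|}\langle g|\psi\rangle .
\end{equation}
The distribution of $\zeta$ is $|\zeta|^{2N}\dd\mu(\zeta)/(M)_N$, where $(M)_N=M(M+1)\cdots(M+N-1)$. Label the detected atoms in random order. The powers of $|\zeta|$ cancel, and the joint distribution for a retained tuple $(\nu_1,\dots,\nu_N)$ is
\begin{equation}
\frac{\dd\mu(\zeta)}{(M)_N}\langle g_1\cdots g_N|\rho|g_1\cdots g_N\rangle\prod_i|\mathcal E(\bm r_i)|^2\dd^dr_i .
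\end{equation}
Fix the $\bm r_i$ and $\nu_i$. Since the windows are disjoint, the $g_i$ are independent standard Gaussian vectors under $\dd\mu(\zeta)$. Integrating over positions and summing over the $Z$ retained tuples gives Eq.~\eqref{eq:law} multiplied by $Z/(M)_N$. Equation~\eqref{eq:law} is normalized because $\int|g\rangle\langle g|\,\dd\mu=1$, so this factor is the retention probability.

There are $M-D+1$ allowed windows, and each chosen window excludes at most $2D-1$ of them. Hence $Z\ge(M+N-2ND)^N$, and
\begin{equation}
\frac Z{(M)_N}\ge\Bigl(1-\frac{2ND}{M+N}\Bigr)^N\ge1-\frac{2N^2D}M=\frac12 .
\end{equation}

We used only that $G=j$ on mode $j$ and that all modes have the same probability density in the readout basis. Spin can thus be included by letting $j$ label both pixel and spin, and reading the spin in a conjugate basis.

Now let $\rho$ be any continuum state with finite single-atom moments $\langle r^2\rangle$ and $\langle p^2\rangle$. Let $P$ project onto the pixel space. The Poincar\'e inequality on each pixel and Markov's inequality outside the cube give
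\begin{equation}
\eta\equiv1-\tr(P^{\otimes N}\rho)\le N\Bigl(\frac{\Delta^2\langle r^2\rangle}{\pi^2}+\frac{\langle p^2\rangle}{\Lambda^2}\Bigr).
\end{equation}
The normalized projection of $\rho$ is within trace distance $\sqrt\eta$ of $\rho$. Replacing $\rho$ by this projection changes the distribution of $T$ shots, retained or not, by at most $T\sqrt\eta$ in total variation. It changes $\langle O\rangle$ by at most $2\sqrt\eta\binom Nn\|h\|_2$. In the projected state we may replace $h$ by $P^{\otimes n}hP^{\otimes n}$. This does not increase $\|h\|_2$, and it maps a matrix element to a multiple of one.

For $\|h\|_2\le1$, choose $\Delta$ and $\Lambda$ so that
\begin{equation}
\sqrt\eta\le\min\Bigl\{\frac\delta T,\ \frac\epsilon2\binom Nn^{-1}\Bigr\}.
\end{equation}
Equation~\eqref{eq:T} then holds with error $2\epsilon$ and failure probability $2\delta$. At fixed $d$, the required $D$ is polynomial in $N$, $\binom Nn$, $T$, $1/\epsilon$, $1/\delta$ and the two moments. The moments affect the size of the apparatus, but not the number of shots.

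\section{Proof of the variance bounds}
\label{app:var}

The moments of $F$ are linear in $\rho$, so we take $\rho=|\Psi\rangle\langle\Psi|$. We also set $\|h\|_2=1$.

\subsubsection*{1. An exact expression for the second moment}

Write $\Psi(g)=\langle g_1\cdots g_N|\Psi\rangle$. Then $\E|F|^2$ is the squared norm of $F(g)\Psi(g)$ under the Gaussian measure. For the components of a single Gaussian vector, define $W_{abc}$ by
\begin{equation}
(g_a^*g_b-\delta_{ab})\,g_c^*=\delta_{bc}\,g_a^*+W_{abc}.
\label{eq:split}
\end{equation}
Wick's theorem gives $\int g_eW_{abc}\,\dd\mu=0$ and
\begin{equation}
\int W^*_{a'b'c'}W_{abc}\,\dd\mu=\delta_{bb'}(\delta_{aa'}\delta_{cc'}+\delta_{ac'}\delta_{ca'}).
\label{eq:wick}
\end{equation}
The first term in Eq.~\eqref{eq:split} represents the operator $|a\rangle\langle b|$ acting on $|c\rangle$. The second is orthogonal to every one-particle amplitude $g_e^*$.

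Insert Eq.~\eqref{eq:split} for each factor in $F\Psi$, and group the terms by the set of atoms that carry a $W$. Different sets give orthogonal functions, as in Hoeffding's decomposition~\cite{Hoeffding1948}. For a set of size $t$, put $m=n-t$ and let $a,b,c$ now denote $t$-tuples. The remaining $N-t$ atoms are in the vector
\begin{equation}
\Gamma_t^{abc}=O_m[h^{ab}]\,\Psi^c .
\label{eq:Gamma}
\end{equation}
Here $h^{ab}=\langle a|h|b\rangle$ is an $m$-body kernel, $\Psi^c=\langle c|\Psi\rangle$, and $O_m[\cdot]$ is the sum in Eq.~\eqref{eq:O} over the remaining atoms. Regard $\Gamma_t$ as one tensor, and let $S_i$ exchange its indices $a_i$ and $c_i$. Equation~\eqref{eq:wick} yields
\begin{equation}
\E|F|^2=\sum_{t=0}^n\binom Nt\Bigl\langle\Gamma_t\Big|\prod_{i=1}^t(1+S_i)\Big|\Gamma_t\Bigr\rangle .
\label{eq:exact}
\end{equation}
Only $\Gamma_0=O\Psi$ contributes to the overlap of $F\Psi$ with $\Psi$, which proves $\E F=\langle O\rangle$.

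For bosons, use $\|\Gamma_t\|\le\binom{N-t}m$ and $\|1+S_i\|\le2$. The term $t=0$ is $\langle O^\dagger O\rangle$. Each other term is at most
\begin{equation}
2^t\binom Nn^2\frac{\binom nt^2}{\binom Nt}\le\binom Nn^2\binom nt\Bigl(\frac{2n}N\Bigr)^t .
\end{equation}
Summing over $t\ge1$ proves Eq.~\eqref{eq:bose}. The rest of this appendix concerns fermions.

\subsubsection*{2. Overlaps of fermionic marginals}

For two states $\varrho,\varrho'$ of $L$ fermions, define $x_m=\binom Lm\tr(\varrho_m\varrho'_m)\ge0$. We claim that
\begin{equation}
\sum_{m=0}^L\binom Lm x_m\,\alpha^m\beta^{L-m}\le(\alpha+\beta)^L
\label{eq:gen}
\end{equation}
for all $\alpha,\beta\ge0$. The proof interferes the two states on a beam splitter, as in measurements of purity~\cite{Islam2015}.

By bilinearity, take pure states $\psi,\psi'$. Attach a pseudospin and set $\Xi=(\psi\otimes{\uparrow}^{\otimes L})\otimes(\psi'\otimes{\downarrow}^{\otimes L})$. Let $\mathcal A$ be the antisymmetrizer of all $2L$ particles. Let $U_\theta$ act on every pseudospin as a real rotation matrix of angle $\theta$.

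A fraction $\binom Lm^2/\binom{2L}L$ of all permutations exchanges exactly $m$ particles between the two groups. Each contributes a sign $(-1)^m$, an orbital factor $\tr(\varrho_m\varrho'_m)$, and a pseudospin factor $(-\sin^2\theta)^m(\cos^2\theta)^{L-m}$. Thus
\begin{multline}
\binom{2L}L\langle\Xi|\mathcal AU_\theta|\Xi\rangle\\
=\sum_m\binom Lm x_m(\sin^2\theta)^m(\cos^2\theta)^{L-m}.
\end{multline}
The case $\theta=0$ shows that $\binom{2L}L^{1/2}\mathcal A\Xi$ is a unit vector. Since $U_\theta$ commutes with $\mathcal A$, the left side is the expectation value of a unitary and is at most $1$. Equation~\eqref{eq:gen} follows by homogeneity.

We need two consequences. First, put $\alpha=sv$ and $\beta=1-v$, and integrate over $0\le v\le1$. Since $\binom Lm\int_0^1v^m(1-v)^{L-m}\dd v=1/(L+1)$, we obtain $\sum_m(x_m-1)s^m\le0$. Integrating over $0\le s\le1$ gives
\begin{equation}
\sum_{m=0}^L\frac{x_m}{m+1}\le H_{L+1}.
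\label{eq:harm}
\end{equation}
Second, let $f_j=j!\,\ee^j/j^j$, with $f_0=1$. This sequence is increasing, and $f_j\le\ee\sqrt j$ for $j\ge1$. Keeping one term of Eq.~\eqref{eq:gen} at $\alpha=m/L=1-\beta$ gives
\begin{equation}
x_m\le\frac{f_mf_{L-m}}{f_L}\le\min\{f_m,f_{L-m}\}.
\label{eq:single}
\end{equation}
For $\varrho=\varrho'$ this is a form of the Hilbert--Schmidt estimates of Christiansen~\cite{Christiansen} and Visconti~\cite{Visconti}, with an explicit constant.

\subsubsection*{3. The exchange factor}

Put $\ell=N-n$. Let $u,v$ be $m$-tuples and $w$ an $\ell$-tuple. Antisymmetry turns Eq.~\eqref{eq:Gamma} into
\begin{equation}
\Gamma_t=\binom{N-t}m\mathcal A_{uw}\Upsilon,\qquad
\Upsilon_{au,cw,b}=\sum_vh_{au,bv}\Psi_{cvw},
\label{eq:Ups}
\end{equation}
where $\mathcal A_{uw}$ antisymmetrizes the indicated indices. The tensor $\Upsilon$ is fixed by $Q=\mathcal A_{au}\mathcal A_{cw}$. Its squared norm is $\tr(\tau_m\rho_m)$, where $\tau=h^\dagger h$ is an $n$-fermion density matrix. We claim that
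\begin{equation}
\Bigl\|Q\,\mathcal A_{uw}\prod_{i=1}^t(1+S_i)\,Q\Bigr\|\le\frac{\binom{t+m+\ell+1}t}{\binom{t+m}t\binom{t+\ell}t}.
\label{eq:kappa}
\end{equation}

The operator on the left is a linear combination of permutations of the $2t+m+\ell$ indices in $a,u,c,w$. It suffices to bound it in every irreducible representation of the permutation group. Tensoring with the sign representation turns antisymmetrizers into symmetrizers, and $1+S_i$ into $1-S_i$. Call the transformed projector $Q'$. By Frobenius reciprocity, any irreducible representation with $Q'\ne0$ occurs in the permutation action on subsets of size $t+m$. It therefore occurs in a system with one spin-$1/2$ per index, and we may compute the norm there.

For these spins, the operator between the two projectors is $2^t\Pi$. Here $\Pi$ projects each pair $(a_i,c_i)$ onto its singlet and the spins $u,w$ onto their symmetric subspace. Its range is a single multiplet of total spin $(m+\ell)/2$. Since $Q'$ is rotationally invariant, Schur's lemma gives
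\begin{equation}
\|Q'\Pi Q'\|=\|\Pi Q'\Pi\|=\|Q'\chi\|^2
\end{equation}
for any unit vector $\chi$ in this multiplet.

Choose $\chi$ with all of $u,w$ up. It contains $\binom tj$ configurations with $j$ down spins in $a$ and $t-j$ in $c$, each with amplitude $(-1)^j2^{-t/2}$. Projecting onto the symmetric states of $au$ and $cw$ gives
\begin{align}
2^t\|Q'\chi\|^2&=\sum_{j=0}^t\frac{\binom tj^2}{\binom{t+m}j\binom{t+\ell}{t-j}}\nonumber\\
&=\frac{\sum_{j=0}^t\binom{t-j+m}m\binom{j+\ell}\ell}{\binom{t+m}t\binom{t+\ell}t}.
\label{eq:dicke}
\end{align}
The last numerator equals $\binom{t+m+\ell+1}t$ by Vandermonde's identity. This proves Eq.~\eqref{eq:kappa}.

Insert Eqs.~\eqref{eq:Ups} and \eqref{eq:kappa} into Eq.~\eqref{eq:exact}, and use
\begin{equation}
\binom Nt\binom{N-t}m=\binom Nn\binom nt=\binom Nm\binom{t+\ell}t .
\label{eq:multi}
\end{equation}
With $y_m=\binom Nm\tr(\tau_m\rho_m)$, the result is
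\begin{equation}
\E|F|^2\le\binom Nn\sum_{m=0}^n\frac{N+1}{N-n+m+1}\,y_m .
\label{eq:master}
\end{equation}
The right side equals $K_{N,n}$ when every $y_m$ is $1$.

\subsubsection*{4. The three cases}

(i) If $n=N$, the $y_m$ are the numbers $x_m$ for the pair $\tau,\rho$. Equation~\eqref{eq:harm} then gives $\E|F|^2\le(N+1)H_{N+1}=K_{N,N}$. If $n=1$, then $y_0=1$, and $y_1\le1$ by the Pauli principle.

To check equality for $n=N$, let $\Psi$ be a determinant and $h=|\Psi\rangle\langle\Psi|$. Then $\Gamma_t$ has components $\Psi_{au}(\rho_t)_{cb}$, and $\rho_j$ is maximally mixed on $\binom Nj$ states. The $t$th term of Eq.~\eqref{eq:exact} is therefore $\sum_j\binom tj/\binom Nj$. By Eq.~\eqref{eq:dicke} with $\ell=0$, this equals $(N+1)/(N+1-t)$. The terms sum to $K_{N,N}$.

(ii) If $h=|A\rangle\langle B|$, then $\tau_m$ is the uniform mixture of determinants formed from $m$ of the orthonormal orbitals of $B$. Thus $y_m$ is an average of probabilities that $m$ given orbitals are all occupied, and $y_m\le1$.

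(iii) The Cauchy--Schwarz inequality and Eq.~\eqref{eq:single} give
\begin{equation}
y_m\le f_m\left[\binom Nm\Big/\binom nm\right]^{1/2}\le\ee\sqrt n\,\binom Nn^{1/2}.
\end{equation}
With Eq.~\eqref{eq:master}, this proves one of the two bounds.

For the other, let $\psi,\psi'$ be unit vectors of $L$ fermions. The $m$-body partial trace of $|\psi\rangle\langle\psi'|$ has squared Hilbert--Schmidt norm $x_{L-m}/\binom Lm$. Equation~\eqref{eq:single} then implies, for any $m$-body kernel $h'$,
\begin{equation}
|\langle\psi'|O_m[h']|\psi\rangle|^2\le f_m\binom Lm\|h'\|_2^2 .
\end{equation}
Applied to Eq.~\eqref{eq:Gamma}, this gives $\|\Gamma_t\|^2\le f_m\binom{N-t}m$. The tensor $\Gamma_t$ is antisymmetric in $a$ and in $c$. On such tensors, Eq.~\eqref{eq:kappa} with $u$ and $w$ empty bounds the exchange factor by $t+1$. Equations~\eqref{eq:exact}, \eqref{eq:multi} and \eqref{eq:Kbounds} now give
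\begin{equation}
\E|F|^2\le f_n\binom Nn\sum_{t=0}^n(t+1)\binom nt\le\ee\sqrt n\,2^nK_{N,n},
\end{equation}
which completes the proof of Eq.~\eqref{eq:main}.

\section{Lower bound for the Husimi Q mode}
\label{app:husimi}

Up to a relabelling of outcomes, each allowed setting measures both atoms with the effects $|\alpha\rangle\langle\alpha|\,\dd^2\alpha/2\pi$. The states $|\alpha\rangle$ are phase-space translates of a pure Gaussian state with covariance $V/2$, where $\det V=1$. For a reference coherent state at $z$, the outcome is Gaussian with mean $z$ and covariance $\Sigma=(1+V)/2$. Hence
\begin{equation}
\int|\langle\alpha|z\rangle\langle z'|\alpha\rangle|\frac{\dd^2\alpha}{2\pi}
=\ee^{-(z-z')^{\mathsf T}\Sigma^{-1}(z-z')/8}.
\label{eq:bhat}
\end{equation}
The eigenvalues of $V$ are reciprocal, so $\tr\Sigma^{-1}=2$ for every setting. Sharp position and momentum images are included as the rank-one limits of $\Sigma^{-1}$. For two perpendicular separations, each of length at least $R$, the product of the factors in Eq.~\eqref{eq:bhat} is therefore at most $q=\ee^{-R^2/4}$.

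Expand both determinants in $\langle\alpha\alpha'|X\rangle\langle Y|\alpha\alpha'\rangle$. Each of the four terms pairs either $z_0-z_2$ with $z_1-z_3$, or $z_0-z_3$ with $z_1-z_2$. Both pairs consist of a radius of the triangle and the opposite side, which are perpendicular. The normalization factors of $X$ and $Y$ are $[2(1-q^2)]^{-1/2}$ and $[2(1-q^6)]^{-1/2}$. Thus
\begin{equation}
\int|\langle\alpha\alpha'|X\rangle\langle Y|\alpha\alpha'\rangle|\frac{\dd^2\alpha\,\dd^2\alpha'}{(2\pi)^2}\le\frac{2q}{1-q^2}.
\end{equation}

The outcome densities of the two states in Eq.~\eqref{eq:cat} differ by the real part of this cross term. Their total variation distance is at most $q/(1-q^2)=1/[2\sinh(R^2/4)]$, for every setting. Coupling the two experiments shot by shot shows that the distance after $T$ adaptive shots is at most $T$ times this value. Success probability $2/3$ requires a distance of at least $1/3$, which gives Eq.~\eqref{eq:nogo}.

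\section{Reduction to orbital-rotation shadows}
\label{app:low}

Let $\omega$ be the normalized Slater determinant spanned by $g_1,\dots,g_N$. For fermions,
\begin{equation}
\langle g_1\cdots g_N|\rho|g_1\cdots g_N\rangle=\frac{\det\langle g_i|g_j\rangle}{N!}\,\langle\omega|\rho|\omega\rangle .
\end{equation}
The prefactor and the Gaussian measure are invariant under $U(D)$. So $\omega$ has density $\binom DN\langle\omega|\rho|\omega\rangle$ with respect to the invariant probability measure, as in Low's protocol. The distribution of the $g_i$ at fixed $\omega$ does not depend on $\rho$. Therefore $\E[F\,|\,\omega]$ is an unbiased estimator for that protocol, and by Jensen's inequality it obeys Eq.~\eqref{eq:main}.

It remains to identify this with the standard inverse-channel estimator. Both are linear in $h$, covariant under $U(D)$ and unbiased. Their difference is thus a covariant map into functions orthogonal to every symbol $\langle\omega|B|\omega\rangle$, with $B$ an $N$-fermion operator.

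Functions of $\omega$ decompose without multiplicity into representations labelled by partitions with at most $\min(N,D-N)$ parts~\cite{Goodman2009}. Kernels $h$ contain only representations labelled by single-column partitions. Each single-column representation in the function space also occurs among the $N$-fermion operators. It is spanned by symbols, because an operator is determined by its symbol~\cite{Low2022,Koizumi2026}. The difference therefore vanishes.

\end{document}
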